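\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lw}[1]{{\textstyle\bigwedge}^{\!#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title{Nonlinear syzygies of Segre embeddings and pairs of factors}
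\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_{p,q}$ be the space of $p$-syzygies of degree $p+q$ of the Segre embedding of
$\P(V_1)\times\cdots\times\P(V_n)$. For $n=2$ these spaces were computed by Lascoux. We prove that for any $n$,
and $p+1<(q-1)^3/8$, the space $K_{p,q}$ is canonically a direct sum over the pairs of factors, each summand being
built from Lascoux's syzygies. The constant $1/8$ is optimal, and the result covers all but $O(p^{1/3})$ of the
$\lfloor\sqrt p\rfloor$ degrees in which $p$-syzygies occur. For $q\ge18$ and $p\le2q^2-3q+1$ we deduce a
cancellation-free formula for $K_{p,q}$, valid for all $n$ and all $V_i$. We also locate the beginning of many rows
of the Betti table, and complete the computation of Snowden's series $f_4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix non-zero complex vector spaces $V_1,\ldots,V_n$ of finite dimension, with $n\ge2$, and write $W$ for their
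tensor product. The Segre variety
\[
X=\P(V_1)\times\cdots\times\P(V_n)\subset\P(W)
\]
has coordinate ring $R=\bigoplus_d\bigotimes_x\Sym^d(V_x)$, and its syzygies are the spaces
\[
K_{p,q}=K_{p,q}(V_1,\ldots,V_n)=\Tor^{\Sym(W)}_p(R,\C)_{p+q}.
\]
We refer to $K_{\bullet,q}$ as \emph{row $q$}. Snowden \cite{Sn} proved that, for fixed $p$, a finite amount of data
describes these spaces for all $n$ and all $V_x$ (see also \cite{SS}). He determined their characters for $p\le3$,
where an Euler characteristic suffices, and asked for more. Oeding, Raicu and Sam \cite{ORS} then proved a vanishing
theorem which implies that $K_{p,q}=0$ for $p<q^2$. For $p\ge1$, the rows that matter are therefore those with
$1\le q\le\sqrt p$. In this paper we find the structure of all but the first $2p^{1/3}+O(1)$ of them, and, for large
$p$, give a closed formula for those with $q\ge\sqrt{p/2}+\frac34$. We first explain the answer informally.

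\subsection{The first theorem (informal)}

For two factors everything is known, by the work of Lascoux \cite{L,PW} (see \cite[\S6.1]{W}). For $q\ge1$ one has
\begin{equation}\label{eq:lascoux}
K_{p,q}(V_1,V_2)=\bigoplus_{\alpha,\beta}
\bS_{((q^{q+1})+\alpha,\,\beta)}(V_1)\otimes\bS_{((q^{q+1})+\beta^\dagger,\,\alpha^\dagger)}(V_2).
\end{equation}
Here $\bS_\lambda$ is a Schur functor, $(q^{q+1})$ is the rectangle with $q+1$ rows of length $q$, and $\dagger$
denotes transpose. The partition $\alpha$ has at most $q$ rows, $\beta$ has at most $q$ columns, and
$|\alpha|+|\beta|=p-q^2$.

Now let $n$ be arbitrary. Choose two of the factors, and a point in each of the others. This gives a two-factor
Segre variety inside $X$, and a syzygy of $X$ can be restricted to it. The smaller variety is degenerate in
$\P(W)$, so its syzygies are those of \eqref{eq:lascoux} tensored with exterior powers of its linear equations. As
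the points move, these spaces form vector bundles on the product of the other $n-2$ factors.

A syzygy of $X$ could be invisible to all of these families, and the families attached to different pairs could
impose conditions on each other. Our first theorem says that neither happens until $p$ is about $q^3/8$, although
row $q$ can begin as early as $p=q^2$.

\subsection{The first theorem}

For a pair $I=\{x,y\}$ put $X^I=\prod_{z\notin I}\P(V_z)$. Fix $p$ and $q$, and let $d=p+q$. Sheafifying the degree
$d$ Koszul complex of $R$ in the factors outside $I$ gives a complex $\cC^I$ of vector bundles on $X^I$, with
\[
\cC^I_i=\lw{i}W\otimes\Sym^{d-i}(V_x)\otimes\Sym^{d-i}(V_y)\otimes\cO(d-i,\ldots,d-i).
\]
Its homology sheaf $\cH^I_{p+c}$ is a vector bundle, assembled from row $q-c$ of \eqref{eq:lascoux} in an explicit
way (Lemma~\ref{lem:filt}). Let $\tau_{\le i}\cC^I$ be the canonical truncation, that is, the quotient complex which
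retains the homology in degrees $\le i$. We write $\HH$ for hypercohomology.

\begin{Theorem}\label{thmA}
Let $q\ge2$ and $p+1<(q-1)^3/8$. Then the natural map
\[
K_{p,q}(V_1,\ldots,V_n)\longrightarrow\bigoplus_{\#I=2}\HH^{-p}\big(X^I,\tau_{\le p+\lfloor q/2\rfloor}\cC^I\big)
\]
is an isomorphism.
\end{Theorem}

The summand indexed by $I$ is filtered by subquotients of the groups $H^c(X^I,\cH^I_{p+c})$ with $0\le c\le q/2$.
The range in the theorem is optimal up to $O(q^2)$. Indeed, for $X=(\P^t)^3$, $q=2t$ and $p=t^3+3t^2$, the source is
one dimensional (Proposition~\ref{prop:nonvan}), while the target is a sum of three isomorphic spaces.

\subsection{The second theorem}

Near the beginning of a row only $c=0$ contributes, and the summands can be computed completely. Define
\begin{multline*}
G_{p,q}(V_1,V_2;V_3,\ldots,V_n)=\\
\bigoplus_{\nu^3,\ldots,\nu^n}K_{p-|\nu|,q}(V_1,V_2)\otimes
\bigotimes_{x=3}^n\Big[\bS_{(\nu^x)^\dagger}(V_1\otimes\cdots\otimes V_{x-1})\otimes\bS_{(d_x,\nu^x)}(V_x)\Big].
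\end{multline*}
The sum is over tuples of partitions with $|\nu|=\sum|\nu^x|\le p-q^2$, and $d_x=p+q-|\nu^x|-\cdots-|\nu^n|$. The
first tensor factor is given by \eqref{eq:lascoux}.

\begin{Theorem}\label{thmB}
Let $q\ge18$ and $p\le2q^2-3q+1$. Then, as representations of $\prod\GL(V_x)$,
\[
K_{p,q}(V_1,\ldots,V_n)\cong\bigoplus_{x<y}G_{p,q}\big(V_x,V_y;(V_z)_{z\ne x,y}\big).
\]
The formula fails for $p=2q^2-3q+2$.
\end{Theorem}

In the language of \cite{Sn}, for large $p$ this computes the series $f_p$ in the top $1-1/\sqrt2\approx29\%$ of the
degrees in which it is non-zero.

\subsection{Two further results}

Theorem~\ref{thmA} also tells us where rows begin. Write $X=\P^{a_1}\times\cdots\times\P^{a_n}$ with
$a_1\ge a_2\ge\cdots$. For $q\le a_2$, row $q$ begins at $p=q^2$. Put
\[
\psi_q(s)=q^2+s(s-1)(q-s).
\]

\begin{Theorem}\label{thmC}
Let $n\ge3$ and $a_2<q\le a_2+a_3$, and let $p_0$ be the least $p$ with $K_{p,q}\ne0$.
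\begin{enumerate}
\item[(a)] If $\psi_q(a_2)<(q-1)^3/8$, then $p_0=\psi_q(a_2)$.
\item[(b)] If $\psi_q(a_2)\ge(q-1)^3/8$ and $q\le2a_3$, then $p_0=q^3/8+O(q^2)$, with an absolute implied constant.
\end{enumerate}
\end{Theorem}

Asymptotically, the change from (a) to (b) takes place at $q/a_2=\sqrt5-1$. For comparison, take $X=(\P^a)^n$ and
$q=a+r$. The lower bound of \cite{ORS} is $p_0+q\ge(a+1)(r^2+q)$, and the true value in case (a) is
$p_0+q=(r+1)(a^2+q)$.

The first possible entry of a row can be handled with no lower bound on $q$.

\begin{Theorem}\label{thmD}
Let $q\ge2$. The representation $K_{q^2,q}$ is multiplicity free. Its constituents are the
$\bigotimes\bS_{\lambda^x}(V_x)$ of the following two kinds:
\begin{enumerate}
\item[(a)] two of the $\lambda^x$ equal $(q^{q+1})$, and the others equal $(q^2+q)$;
\item[(b)] $q=2$, three of the $\lambda^x$ equal $(3,3)$, and the others equal $(6)$.
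\end{enumerate}
\end{Theorem}

The space $K_{4,2}$ measures the failure of property $N_4$, found by Rubei \cite{Ru}. Knowing it, we obtain the
series $f_4$ requested in \cite[\S6, (6)]{Sn}. We also confirm the suspicion in \cite[\S6, (5)]{Sn} that $f_p$ need
not be a polynomial in exponentials alone. See Corollary~\ref{cor:f4}.

\subsection{Outline of proofs}

We allow twists by line bundles, and consider a smallest counterexample to a twisted form of Theorem~\ref{thmA}.
Restricting to a hyperplane in the $x$th factor gives another counterexample, in which $p$ has dropped by the length
of the first row of the $x$th partition. To conclude, we need one of the partitions to have a long first row. A
harmonic representative of the syzygy provides such a row. For three factors, the inequality it satisfies is exactly
the one the induction requires, and this is the source of the sharp constant.

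The tools have the following origins. The identity for harmonic representatives in \S\ref{s:harm} is a version of
Garland's method \cite{Ga}. The use of sums of transpositions to study Laplacians of this kind goes back to Friedman
and Hanlon \cite{FH}; see also \cite{Ra}. The filtrations and the use of Bott's theorem in \S\ref{s:rel} follow
\cite{ORS}. Hyperplane restriction has been a basic device in Koszul cohomology since \cite{Gr}.

We do not describe the rows with $q<2p^{1/3}$, which include the linear strand. Between the ranges of
Theorems~\ref{thmB} and~\ref{thmA} we obtain the decomposition, but no formula for its summands. These problems are
discussed in \S\ref{s:ques}.

\section{Harmonic syzygies}\label{s:harm}

In this section we attach a probability distribution to a syzygy, and use it to find long rows.

\subsection{Notation}

For $m\in\Z^n$ put $R_m=\bigotimes_x\Sym^{m_x}(V_x)$, negative symmetric powers being zero. An integer added to a
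vector is added to every coordinate, and $e_x$ is the $x$th unit vector. For $d\in\Z^n$ let $C(d)$ be the Koszul
complex with terms $C(d)_i=\lw{i}W\otimes R_{d-i}$. Put
\[
K_p(m)=H_p(C(p+m)).
\]
This is the homology at $\lw{p}W\otimes R_m$, so that $K_{p,q}=K_p(q,\ldots,q)$. A tuple of partitions
$\lambda=(\lambda^1,\ldots,\lambda^n)$ \emph{occurs} in a representation of $\prod\GL(V_x)$ if
$\bigotimes\bS_{\lambda^x}(V_x)$ is a non-zero summand of it.

\subsection{The basic identity}

For a skew shape $\mu/\nu$, let $\operatorname{ct}(\mu/\nu)$ be the sum of the contents (column minus row) of its
boxes. We write $\E$ for expected value.

\begin{proposition}\label{prop:harm}
Suppose that all $m_x\ge1$ and that $\lambda$ occurs in $K_p(m)$. There is a random non-empty subset $\sigma$ of
$\{1,\ldots,n\}$ with the following properties. Put $\eta_x=-1/m_x$ if $x\in\sigma$, and $\eta_x=1$ otherwise. Then:
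\begin{enumerate}
\item[(a)] $p\,\E(\eta_1\cdots\eta_n)=1$.
\item[(b)] $p\,m_x\E(\eta_x)$ is a convex combination of the numbers
$\operatorname{ct}(\lambda^x/\nu)-\binom{m_x}{2}$, where $\lambda^x/\nu$ is a horizontal strip of size $m_x$. In
particular, $p\,\E(\eta_x)\le\lambda^x_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $W\otimes R_{m-1}\to R_m$ is onto, we have $p\ge1$. Give each $V_x$ a Hermitian inner product and put
$T=\bigotimes_xV_x^{\otimes(p+m_x)}$. Let $(i\,l)_x$ be the operator on $T$ which exchanges slots $i$ and $l$ of the
$x$th factor. For $i\le p+1$, let $T_i\subset T$ consist of the tensors that are alternating for the diagonal action
of $S_i$ on the first $i$ slots and, in each factor separately, symmetric in the slots beyond $i$. Then $T_i$ is
identified with $C(p+m)_i$. The differential $T_i\to T_{i-1}$ is a non-zero multiple of symmetrization in the slots
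beyond $i-1$, and this is the orthogonal projection to $T_{i-1}$. Thus $K_p(m)$ is isomorphic to the space of vectors
in $T_p$ orthogonal to both $T_{p-1}$ and $T_{p+1}$. Let $v$ be a unit vector in the $\lambda$-isotypic part of this
space.

For $i\le p$ put $Y_{x,i}=\frac1{m_x}\sum_{l>p}(i\,l)_x$. These self-adjoint operators preserve the space $T'$ of
tensors that are symmetric, in each factor, in the slots beyond $p$. On $T'$, the operator
$(1+m_xY_{x,i})/(m_x+1)$ is the projection which symmetrizes slot $i$ of the $x$th factor with the slots beyond $p$.
Hence the eigenvalues of $Y_{x,i}$ lie in $\{1,-1/m_x\}$. The operators $Y_{1,p},\ldots,Y_{n,p}$ commute. Write
$v=\sum v_\sigma$, where $Y_{x,p}$ acts on $v_\sigma$ by $-1/m_x$ for $x\in\sigma$ and by $1$ for $x\notin\sigma$.
Give $\sigma$ the probability $\|v_\sigma\|^2$. The vector $v_\emptyset$ is the projection of $v$ to $T_{p-1}$, so it
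vanishes.

The alternation of $v$ over the diagonal $S_{p+1}$ is its projection to $T_{p+1}$, so it vanishes too. This means that
\[
v=\sum_{i=1}^p\prod_x(i\ \,p+1)_x\,v.
\]
Take the inner product with $v$. The $p$ terms are equal, as $v$ is alternating under $S_p$. Since $v\in T'$, we may
replace $p+1$ by any slot beyond $p$, independently in each factor. Averaging over these choices gives
$1=p\langle\prod_xY_{x,p}v,v\rangle$, which is (a).

The operator $m_x\sum_{i\le p}Y_{x,i}$ is the sum of all transpositions of $S_{p+m_x}$, minus those of $S_p$ and
those of $S_{m_x}$, acting in the $x$th factor. The sum of all transpositions acts on an irreducible representation
of a symmetric group by the sum of the contents of its diagram. By Schur--Weyl duality and Pieri's rule, the
eigenvalues of our operator on the $\lambda$-isotypic part of $T'$ are among the numbers in (b). Pairing its value on
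$v$ with $v$ gives $p\,m_x\E(\eta_x)$. Finally, every box of $\lambda^x$ has content less than $\lambda^x_1$.
\end{proof}

\begin{corollary}\label{cor:van}
If all $m_x\ge1$ and $K_p(m)\ne0$, then $p\ge m_xm_y$ for some $x\ne y$.
\end{corollary}

\begin{proof}
If $\eta_1\cdots\eta_n$ is positive, then $\sigma$ contains two distinct elements $x$ and $y$, and the product is at
most $1/(m_xm_y)$.
\end{proof}

For constant $m$ this is the bound $p\ge q^2$ which follows from \cite{ORS}. The proof also applies when there is
only one factor, and then shows that $K_p(m)=0$.

\subsection{Long rows}

In statements about $n=3$, the letters $x,y,z$ denote the three indices in any order.

\begin{proposition}\label{prop:row}
Suppose that $\lambda$ occurs in $K_p(m)$.
\begin{enumerate}
\item[(a)] Let $n=3$, and let $t_1,t_2,t_3$ be positive integers with $m_x\ge t_y+t_z$ for all $x$ and
$p<t_1t_2t_3$. Then $\lambda^x_1\ge t_yt_z$ for some $x$.
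\item[(b)] Let $n\ge4$, and suppose that $m_x\ge u\ge2$ for all $x$ and $p<u^3/8$. Then $\lambda^x_1\ge3u^2/8$ for
some $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\prod m_x\eta_x\le2+\sum m_x\eta_x$. Indeed, equality holds if $\sigma$ has two or three elements, and
if it has one element then the left side is negative and the right side is positive. Divide by $m_1m_2m_3$, multiply
by $p$ and take expected values. Proposition~\ref{prop:harm} gives
\[
1\le\frac{2p}{m_1m_2m_3}+\sum_x\frac{\lambda^x_1}{m_ym_z}.
\]
This remains true when each $m_x$ is lowered to $t_y+t_z$. Clearing denominators, we get
\[
2p+\sum_x(t_y+t_z)\lambda^x_1\ \ge\ (t_1+t_2)(t_1+t_3)(t_2+t_3)=2t_1t_2t_3+\sum_x(t_y+t_z)t_yt_z,
\]
and the claim follows.

(b) Let $\bar\eta$ be the average of the $\eta_x$. We claim that
\[
u^3\,\eta_1\cdots\eta_n\le2(u-1)\bar\eta+2.
\]
If $\#\sigma=2$, the left side is at most $u$. Also $\bar\eta\ge(u-1)/(2u)$, since $n\ge4$, and so the right side is
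at least $u+1/u$. For any other non-empty $\sigma$ the left side is at most $1/u$, and the right side is at least
$2/u$, since $\bar\eta\ge-1/u$. This proves the claim. Taking expected values as before, we find that
$u^3\le2(u-1)\max_x\lambda^x_1+2p$, which gives (b).
\end{proof}

\section{Relative Koszul complexes}\label{s:rel}

We now define the complexes $\cC^I$ for arbitrary twists, and estimate the cohomology of their homology sheaves.

\subsection{The complexes}

We let $\P(V)$ parametrize one dimensional quotients of $V$, and write $\cR$ for the kernel of
$V\otimes\cO\to\cO(1)$. For a non-empty set of indices $I$, put
\[
W_I=\bigotimes_{x\in I}V_x,\qquad X^I=\prod_{z\notin I}\P(V_z),\qquad
M^I=\ker\Big(\bigotimes_{z\notin I}V_z\otimes\cO_{X^I}\to\cO(1,\ldots,1)\Big).
\]
For $m\in\Z^n$, let $m_I$ and $m^I$ be its parts inside and outside $I$. The symbols $R_{m_I}$, $C(d_I)$ and
$K_j(m_I)$ refer to the family $(V_x)_{x\in I}$. Let $\cC^I(d)$ be the complex on $X^I$ with terms
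\[
\cC^I(d)_i=\lw{i}W\otimes R_{d_I-i}\otimes\cO(d^I-i)
\]
and the Koszul differential. There is an evident map $C(d)\to\Gamma(X^I,\cC^I(d))$.

\begin{lemma}\label{lem:filt}
Let $d=p+m$. The homology sheaf $\cH^I_{p+c}$ of $\cC^I(d)$ has a natural filtration with graded pieces
\[
K_j(m_I-c)\otimes N_{c,j},\qquad\text{where}\quad N_{c,j}=\lw{p+c-j}(W_I\otimes M^I)\otimes\cO(m^I-c+j).
\]
This filtration is locally split, compatibly with multiplication by elements of $V_x$ for $x\in I$.
\end{lemma}

\begin{proof}
The differential is defined through the surjection in the sequence
\[
0\to W_I\otimes M^I\to W\otimes\cO\to W_I\otimes\cO(1,\ldots,1)\to0.
\]
The induced filtration of $\lw{\bullet}W$ therefore filters $\cC^I(d)$, with graded pieces
\begin{equation}\label{eq:split}
\lw{w}(W_I\otimes M^I)\otimes\cO(d^I-w)\otimes C(d_I-w)[w].
\end{equation}
Here $[w]$ raises homological degrees by $w$. A local splitting of the sequence identifies $\cC^I(d)$ with the direct
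sum of these complexes, for all $d$ at once. Now take homology and put $w=p+c-j$.
\end{proof}

\subsection{Cohomology}

We use the following case of Bott's theorem \cite[Cor.~4.1.9]{W}. Let $\nu$ be a partition with
$\operatorname{rank}\cR$ parts, possibly zero, and let $a\in\Z$ and $0\le k\le\dim\P(V)$. Put
\[
\mu=(\nu_1-1,\ldots,\nu_k-1,\ a+k,\ \nu_{k+1},\ldots).
\]
Then $H^k(\P(V),\bS_\nu(\cR)(a))$ is $\bS_\mu(V)$ if $\mu$ is weakly decreasing, and is zero otherwise. In the first
case we have $|\nu|\ge k(a+k+1)$ and $\mu_1\ge\mu_{k+1}=a+k$.

Number the factors so that $I=\{1,\ldots,i\}$, with $i<n$. Apply the maps $V_z\to\cO(e_z)$ to $W$ one at a time, for
$z=n,\ldots,i+1$. This filters $W_I\otimes M^I$, with graded pieces
$V_1\otimes\cdots\otimes V_{z-1}\otimes\cR_z(e_{z+1}+\cdots+e_n)$. By Cauchy's formula, $N_{c,j}$ has a filtration
with graded pieces
\begin{equation}\label{eq:pieces}
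\bigotimes_{z>i}\bS_{(\nu^z)^\dagger}(V_1\otimes\cdots\otimes V_{z-1})\otimes\bS_{\nu^z}(\cR_z)(b_ze_z),
\qquad b_z=m_z-c+j+\sum_{i<y<z}|\nu^y|,
\end{equation}
indexed by the tuples of partitions with $\sum|\nu^z|=p+c-j$.

\begin{lemma}\label{lem:bott}
Let $n\ge3$ and $I=\{x,y\}$, and put $\underline m=\min_{z\notin I}m_z$. Assume that $\underline m\ge1$, that
$0\le c<\min(m_x,m_y)$, and that $c\le\underline m$ if $n\ge4$. Suppose that $\lambda$ occurs in
$K_j(m_I-c)\otimes H^k(X^I,N_{c,j})$. Then $j\ge(m_x-c)(m_y-c)$, and:
\begin{enumerate}
\item[(a)] If $k\ge c-1\ge0$, then $p+1\ge cj$, and $\lambda^z_1\ge j$ for some $z\notin I$.
\item[(b)] If $k\ge c$, then $p\ge(c+1)j+c\,\underline m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $j$ is Corollary~\ref{cor:van}. Number the factors as above and put $a=\underline m-c+j$. Then $\lambda$
occurs in the $k$th cohomology of a piece \eqref{eq:pieces}, tensored with $K_j(m_I-c)$. Write $k=\sum k_z$ according
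to the K\"unneth formula. We claim that
\[
p+c-j\ge k(a+k+1).
\]
For $n=3$ this is Bott's theorem. For $n\ge4$ we have $a\ge0$, so that $|\nu^z|\ge k_z(b_z+k_z+1)\ge2k_z$. Hence
\[
p+c-j=\sum_z|\nu^z|\ge\sum_zk_z\Big(a+2\sum_{y<z}k_y+k_z+1\Big)=k(a+k+1).
\]
The right side is at least $(c-1)(j+\underline m)$ in case (a), and at least $c(j+\underline m+1)$ in case (b). This
gives the two bounds on $p$.

Since $V_n$ does not appear in the constant factors of \eqref{eq:pieces}, Bott's theorem also gives
$\lambda^n_1\ge b_n+k_n$. In case (a), this is at least $a+c-1\ge j$ if $n=3$, and at least $a\ge j$ if $n\ge4$.
\end{proof}

\section{The decomposition theorem}

In this section we prove Theorem~\ref{thmA}. We first formulate a twisted statement which is suited to induction.

\subsection{Admissible data}

A \emph{datum} is a triple $(p,m,\theta)$, where $p\in\Z$, $m\in\Z^n$, and $\theta$ assigns an integer $\theta_I\ge0$
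to each pair $I$. Given a datum, put $d=p+m$ and consider the equivariant maps
\[
\rho_i\colon H_i(C(d))\longrightarrow B_i=\bigoplus_{\#I=2}\HH^{-i}\big(X^I,\tau_{\le p+\theta_I}\cC^I(d)\big).
\]
The datum is \emph{good} if $\rho_p$ is injective and $\rho_{p+1}$ is surjective, and \emph{bad} otherwise. Note that
$B_{p+1}$ is filtered by subquotients of the groups $H^{c-1}(\cH^I_{p+c})$ with $1\le c\le\theta_I$.

\begin{definition}\label{def:adm}
A datum is \emph{admissible} in the following cases.
\begin{itemize}
\item $n=2$ and $\theta_{\{1,2\}}\ge1$.
\item $n=3$, and there are positive integers $t_1,t_2,t_3$ with
\[
m_x\ge t_y+t_z,\qquad\theta_{\{x,y\}}=t_z,\qquad p+1<t_1t_2t_3.
\]
\item $n\ge4$, and there is an integer $u\ge2$ with
\[
m_x\ge u,\qquad\theta_I=\lfloor u/2\rfloor,\qquad p+1<(u-1)^3/8.
\]
\end{itemize}
\end{definition}

Admissibility is preserved by increasing $m$ and by decreasing $p$. For $n\ge3$ it implies that all $m_x\ge2$, and
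that Lemma~\ref{lem:bott} applies for $0\le c\le\theta_I$.

\begin{theorem}\label{thm:good}
Every admissible datum is good, for every choice of the spaces $V_x$.
\end{theorem}

For $n=2$ this is clear, as $X^I$ is a point. For $n\ge3$ we need four lemmas. The first says that nothing happens at
the place where we truncate.

\begin{lemma}\label{lem:gap}
Let $n\ge3$ and let $(p,m,\theta)$ be admissible. If $K_j(m_I-\theta_I)\ne0$, then $H^k(N_{\theta_I,j})=0$ for all
$k\ge\theta_I-1$. Consequently, $B_p$ and $B_{p+1}$ do not change if some of the $\theta_I$ are lowered by one.
\end{lemma}

\begin{proof}
Let $I=\{x,y\}$. If the group were non-zero, Lemma~\ref{lem:bott}(a) would give
$p+1\ge\theta_I(m_x-\theta_I)(m_y-\theta_I)$. This is at least $t_1t_2t_3$ if $n=3$, and at least
$\lfloor u/2\rfloor^3\ge(u-1)^3/8$ if $n\ge4$, contrary to admissibility.

The truncations at $p+\theta_I$ and at $p+\theta_I-1$ differ by the sheaf $\cH^I_{p+\theta_I}$, placed in degree
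$p+\theta_I$. By Lemma~\ref{lem:filt}, its cohomology vanishes in degrees $\theta_I-1$, $\theta_I$ and $\theta_I+1$.
The second statement follows from the long exact sequence.
\end{proof}

\begin{lemma}\label{lem:long}
Let $n\ge3$ and let $(p,m,\theta)$ be admissible. Suppose that $\lambda$ occurs in $\ker\rho_p$ or in
$\operatorname{coker}\rho_{p+1}$. Then there is an $x$ such that $\lambda^x_1\ge t_yt_z$ (if $n=3$) or
$\lambda^x_1\ge3u^2/8$ (if $n\ge4$).
\end{lemma}

\begin{proof}
For the kernel, this is Proposition~\ref{prop:row}. For the cokernel, $\lambda$ occurs in some
$K_j(m_I-c)\otimes H^{c-1}(N_{c,j})$ with $1\le c\le\theta_I$. Write $I=\{y,z\}$. By Lemma~\ref{lem:bott}(a), there
is an $x\notin I$ with $\lambda^x_1\ge j\ge(m_y-c)(m_z-c)$. If $n=3$ then $c\le t_x$, and this product is at least
$t_yt_z$.

Suppose that $n\ge4$. The same lemma gives $c(u-c)^2\le p+1<u^3/8$. On the interval $[u/3,u/2]$ the function
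$c(u-c)^2$ decreases to $u^3/8$. Therefore $c<u/3$, and $\lambda^x_1\ge4u^2/9\ge3u^2/8$.
\end{proof}

\subsection{Large twists}

A large twist in one factor has the effect of removing that factor.

\begin{lemma}\label{lem:twist}
Let $n\ge3$, and assume Theorem~\ref{thm:good} for $n-1$ factors. If $(p,m,\theta)$ is admissible, then for each $x$
the datum $(p,m+re_x,\theta)$ is good for $r\gg0$.
\end{lemma}

\begin{proof}
Suppose first that $I=\{x,y\}$ contains $x$. The sheaves $\cH^I_{p+c}$ with $c\le\theta_I$ are built from the spaces
$K_j(m_I+re_x-c)$ with $j\le p+\theta_I$. As $m_x-c$ and $m_y-c$ are positive, these spaces vanish for $r\gg0$ by
Corollary~\ref{cor:van}. Thus such pairs contribute nothing.

Let $J$ be the complement of $x$, so that $X^J=\P(V_x)$. For $I\subset J$ let $g\colon X^I\to\P(V_x)$ be the
projection. There are natural maps of coherent sheaves on $\P(V_x)$,
\[
\tilde\rho_i\colon\cH_i(\cC^J(d))\longrightarrow\bigoplus_{I\subset J}R^{-i}g_*\big(\tau_{\le p+\theta_I}\cC^I(d)\big).
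\]
All the complexes are bounded. By Serre vanishing, for $r\gg0$ the map $\rho_i$ of the twisted datum is obtained from
$\tilde\rho_i$ by twisting by $\cO(r)$ and taking sections. It is therefore enough to show that $\tilde\rho_p$ is
injective and $\tilde\rho_{p+1}$ is surjective.

This can be checked on an affine open set of $\P(V_x)$ over which the tautological sequence is a split sequence of
trivial bundles. There $W\otimes\cO$ is the direct sum of $W_J\otimes\cO$ and a summand which acts by zero in all our
complexes. As in \eqref{eq:split}, the map $\tilde\rho_i$ becomes a direct sum of copies of the maps
$\rho_{i-w}\otimes\cO$ belonging to the data $(p-w,m_J,\theta|_J)$ for the family $(V_y)_{y\in J}$, with $w\ge0$.
These data are admissible. This is clear unless $n=4$, in which case we take all three $t_y$ equal to
$\lfloor u/2\rfloor$. They are therefore good by assumption.
\end{proof}

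\subsection{Restriction to a hyperplane}

\begin{lemma}\label{lem:cut}
Let $n\ge3$, and assume Theorem~\ref{thm:good} for $n-1$ factors. Let $(p,m,\theta)$ be admissible, let $\lambda$
occur in $\ker\rho_p$ or in $\operatorname{coker}\rho_{p+1}$, and fix any $x$. Then $\dim V_x\ge2$, and there is an
$r\ge1$ such that the datum
\[
(p+1-\lambda^x_1-r,\ \ m+re_x-1,\ \ \theta-1)
\]
is bad for the family in which $V_x$ is replaced by a space of dimension one less.
\end{lemma}

\begin{proof}
Write $V_x=\C\ell\oplus\bar V$. Let $\C^\times$ act with weight one on $\ell$, and trivially on $\bar V$ and on the
other $V_y$. For $r\ge1$, multiplication by $\ell$ gives a $\C^\times$-equivariant exact sequence
\[
0\to C'\to C\to C''\to0,\qquad C'=\ell\otimes C(d+(r-1)e_x),\quad C=C(d+re_x).
\]
In the same way it gives an exact sequence $0\to\cC'\to\cC\to\cC''\to0$ on each $X^I$.

If $\bar V=0$, then $C'\to C$ and $\cC'\to\cC$ are isomorphisms in degrees $\le p+m_x$, and the second is an
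isomorphism in all degrees when $x\notin I$. We have $m_x\ge2$, and $m_x>\theta_I$ when $x\in I$. So whether
$(p,m+re_x,\theta)$ is good does not depend on $r\ge0$. This contradicts Lemma~\ref{lem:twist}, and so $\bar V\ne0$.

Call a datum \emph{good in weight $w$} if the two conditions hold on the weight $w$ spaces of $\C^\times$. The given
datum is bad in weight $\lambda^x_1$. By Lemma~\ref{lem:twist}, there is a least $r\ge1$ such that
$(p,m+re_x,\theta)$ is good in weight $w=\lambda^x_1+r$. We use the sequences above for this $r$. Let
$\rho',\rho,\rho''$ be the comparison maps of $C',C,C''$, with targets $B',B,B''$, where we always use
$\tau=\tau_{\le p+\theta_I}$.

The sequence $\tau\cC'\to\tau\cC\to\tau\cC''\to0$ is exact, and the kernel of its first map is the sheaf
\[
\cD=\ker\big(\cH_{p+\theta_I}(\cC')\to\cH_{p+\theta_I}(\cC)\big),
\]
placed in degree $p+\theta_I$. If $x\notin I$ then $\cD=0$, since multiplication by $\ell$ is injective on a vector
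bundle. If $x\in I$, then Lemma~\ref{lem:filt} shows that $\cD$ is filtered by bundles $D_j\otimes N_{\theta_I,j}$,
where $D_j$ is a subspace of $K_j(m_I+(r-1)e_x-\theta_I)$. Lemma~\ref{lem:gap}, applied to $(p,m+(r-1)e_x,\theta)$,
gives $H^k(\cD)=0$ for $k\ge\theta_I-1$. In both cases $\tau\cC'$ and $\tau\cC'/\cD$ have the same hypercohomology in
degrees $-p$ and $-p-1$. We obtain a commutative diagram with exact rows
\[
\setlength{\arraycolsep}{1.5pt}
\begin{array}{ccccccccccc}
H_{p+2}(C'')&\to&H_{p+1}(C')&\to&H_{p+1}(C)&\to&H_{p+1}(C'')&\to&H_p(C')&\to&H_p(C)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
B''_{p+2}&\to&B'_{p+1}&\to&B_{p+1}&\to&B''_{p+1}&\to&B'_p&\to&B_p.
\end{array}
\]
Take its weight $w$ part. There $\rho_p$ is injective and $\rho_{p+1}$ is surjective. If $\rho''_{p+1}$ were
injective and $\rho''_{p+2}$ surjective, the two four-lemmas would show that $\rho'_p$ is injective and $\rho'_{p+1}$
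is surjective. Then $(p,m+(r-1)e_x,\theta)$ would be good in weight $w-1$, contrary to the choice of $r$. So one of
these two conditions on $\rho''$ fails in weight $w$.

It remains to identify $C''$. Let $J$ be the complement of $x$, and use a bar for objects formed with $\bar V$ in
place of $V_x$. Then $W=(\ell\otimes W_J)\oplus\bar W$, and the first summand acts by zero modulo $\ell$. The weight
$w$ part of $C''$ is therefore
\[
\lw{w}(\ell\otimes W_J)\otimes\bar C(d+re_x-w)[w],
\]
and the same holds for each $\cC''$. (For $x\notin I$, this last complex lives on the divisor $\bar X^I\subset X^I$.)
Put $\bar p=p+1-w$. After the shift is removed, the degrees $p+1$ and $p+2$ become $\bar p$ and $\bar p+1$, and the
truncation takes place at $\bar p+\theta_I-1$. Finally, $d+re_x-w=\bar p+(m+re_x-1)$. Thus the stated datum is bad.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
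We use induction on $n$, so let $n\ge3$. We begin with an observation: a bad datum for which Lemma~\ref{lem:bott}
applies to all $0\le c\le\theta_I$ has $p\ge-1$. Indeed, either $K_p(m)\ne0$, or $B_{p+1}\ne0$ and part (a) of that
lemma gives $p+1\ge0$. So if the theorem fails, we may choose spaces $V_x$ and a bad admissible datum $(p,m,\theta)$
with $p$ minimal.

Let $\lambda$ occur in $\ker\rho_p$ or in $\operatorname{coker}\rho_{p+1}$, and choose $x$ as in
Lemma~\ref{lem:long}. Lemma~\ref{lem:cut} gives a bad datum $(\bar p,\bar m,\theta-1)$ with
\[
\bar p\le p-\lambda^x_1<p,\qquad\bar m_x\ge m_x,\qquad\bar m_y=m_y-1\quad(y\ne x).
\]
The observation applies to it, so $\bar p+1\ge0$.

Suppose that $n=3$. Then $0\le\bar p+1<(t_x-1)t_yt_z$, and so $t_x\ge2$. The integers $t_x-1,t_y,t_z$ thus define an
admissible datum $(\bar p,\bar m,\bar\theta)$. Suppose instead that $n\ge4$. Then
\[
0\le\bar p+1<\frac{(u-1)^3-3u^2}{8}\le\frac{(u-2)^3}{8},
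\]
and so $u\ge3$. The integer $u-1$ thus defines an admissible datum $(\bar p,\bar m,\bar\theta)$.

In both cases $(\bar p,\bar m,\bar\theta)$ is good, by the minimality of $p$. Each $\theta_I-1$ equals $\bar\theta_I$
or $\bar\theta_I-1$. By Lemma~\ref{lem:gap}, the datum $(\bar p,\bar m,\theta-1)$ is good as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may assume that $n\ge3$. Let $m=(q,\ldots,q)$ and $\theta_I=\lfloor q/2\rfloor$. The datum $(p,m,\theta)$ is
admissible: take $t_x=\lfloor q/2\rfloor$ if $n=3$, and $u=q$ if $n\ge4$. So the map in the theorem, which is
$\rho_p$, is injective. The datum $(p-1,m+1,\theta)$ is also admissible, and has the same $d$. Hence $K_{p,q}$ maps
onto the direct sum formed with the truncations at $p-1+\lfloor q/2\rfloor$. By Lemma~\ref{lem:gap}, applied to
$(p,m,\theta)$, this sum is $B_p$.
\end{proof}

\section{Applications}

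We now prove the remaining theorems. We write $\psi$ for $\psi_q$, and use two elementary facts. First, if $c=q-s$
then
\begin{equation}\label{eq:psi}
\psi(s)=(c+1)s^2+cq.
\end{equation}
Second, $s(s-1)(q-s)$ is log-concave on $(1,q)$, so the minimum of $\psi$ on a closed subinterval of $[q/2,q]$ is
attained at an endpoint. Note that $\psi(q/2)=q^3/8+3q^2/4$ and $\psi(q-1)=2q^2-3q+2$.

\subsection{A non-vanishing result}

\begin{proposition}\label{prop:nonvan}
Let $X=\P^a\times\P^a\times\P^r$ with $1\le r\le a$, and let $q=a+r$. Then $K_{\psi(a),q}\ne0$. If $r=a$, this space
is one dimensional.
\end{proposition}

\begin{proof}
Let $M$ be the kernel of $W\otimes\cO_X\to\cO(1,1,1)$. We have exact sequences
\begin{equation}\label{eq:M}
0\to\lw{j}M\to\lw{j}W\otimes\cO\to(\lw{j-1}M)(1,1,1)\to0,
\end{equation}
which give the standard formula $K_{p,q}=H^q(X,\lw{p+q}M)$. Take $p=\psi(a)$, so that $p+q=(r+1)(a^2+q)$. The bundle
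$M$ has determinant $\cO(-1,-1,-1)$, and its rank exceeds $p+q$ by $a+r(a-r)$. By Serre duality, $K_{p,q}$ is dual to
\[
H^a\big(X,(\lw{a+r(a-r)}M)(-a,-a,-r)\big).
\]
For $0\le i<a$ the line bundle $\cO(i-a,i-a,i-r)$ has no cohomology. Applying \eqref{eq:M} $a$ times, we identify the
last group with
\[
H^0\big(X,(\lw{r(a-r)}M)(0,0,a-r)\big).
\]
This is $\C$ if $r=a$. In general, $M$ contains $V_1\otimes V_2\otimes\cR_3$, and hence $\cR_3^{\oplus(a-r)}$. This
subbundle has rank $r(a-r)$ and determinant $\cO(0,0,r-a)$, so it provides a non-zero section.
\end{proof}

\subsection{Theorems~B and~C}

Take $m=(q,\ldots,q)$. For $n\ge3$ and $0\le c\le q/2$, Lemma~\ref{lem:bott}(b) and \eqref{eq:psi} show that
\begin{equation}\label{eq:range}
H^k(X^I,\cH^I_{p+c})=0\qquad\text{if $k\ge c$ and $p<\psi(q-c)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that $n\ge3$. For $q\ge18$ we have $2q^2-3q+2<(q-1)^3/8$, so Theorem~\ref{thmA} applies. Moreover
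$p<\psi(s)$ for all $s\in[q/2,q-1]$. By \eqref{eq:range}, the groups $H^c(\cH^I_{p+c})$ and $H^{c+1}(\cH^I_{p+c})$
vanish for $1\le c\le q/2$. The summand indexed by $I$ is therefore $H^0(X^I,\cH^I_p)$.

Say $I=\{1,2\}$. The bundle $\cH^I_p$ is filtered by the tensor products of $K_{j,q}(V_1,V_2)$ with the pieces
\eqref{eq:pieces}, where $c=0$ and $j=p-|\nu|\ge q^2$. The twist $b_z$ is the number $d_z$ of the introduction, and
\[
d_z\ge q+j>p-j\ge\nu^z_1.
\]
By Bott's theorem, no piece has higher cohomology, and the sections of the pieces are the summands of $G_{p,q}$. This
proves the formula.

For $p=2q^2-3q+2=\psi(q-1)$, take $X=\P^{q-1}\times\P^{q-1}\times\P^1$. The left side of the formula is non-zero by
Proposition~\ref{prop:nonvan}. The right side is zero, as the partitions in \eqref{eq:lascoux} have at least $q+1$
rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that $K_{p,q}\ne0$ and $p+1<(q-1)^3/8$. By Theorem~\ref{thmA}, some $H^c(\cH^I_{p+c})$ with $0\le c\le q/2$ is
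non-zero. Put $s=q-c$. Then $p\ge\psi(s)$ by \eqref{eq:range}, and $s\le a_2$ by \eqref{eq:lascoux}. Thus
$p\ge\min(\psi(q/2),\psi(a_2))$. Since $p<\psi(q/2)$, we conclude that $p\ge\psi(a_2)$. This proves that
$p_0\ge\psi(a_2)$ in case (a), and that $p_0+1\ge(q-1)^3/8$ in case (b).

By functoriality, the syzygies of a product of linear subspaces of the factors form a direct summand of those of $X$.
Proposition~\ref{prop:nonvan} with $a=a_2$ gives $p_0\le\psi(a_2)$. In case (b) we may also take $a=\lceil q/2\rceil$,
which gives $p_0\le\psi(\lceil q/2\rceil)=q^3/8+O(q^2)$.
\end{proof}

\subsection{The first entry of a row}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $\lambda$ occur in $K_{p,q}$, with $p=q^2$. Fix $x$, and let $J$ be its complement. The non-zero terms of
$\cC^J(d)$ have non-negative twists, so $K_{p,q}=\HH^{-p}(\P(V_x),\cC^J(d))$. Thus $\lambda$ occurs in
$K_j(m_J-c)\otimes H^c(N_{c,j})$ for some $j$ and some $0\le c\le q$. Put $s=q-c$. Then $j\ge s^2$ by
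Corollary~\ref{cor:van}, and $\lambda^x_{c+1}=q+j$ by Bott's theorem. Hence
\[
q^2+q=|\lambda^x|\ge(c+1)(q+s^2)=q^2+q+s(s-1)(q-s).
\]
It follows that $s$ is $q$, $0$ or $1$, and that $\lambda^x$ is accordingly the rectangle $(q^2+q)$, $(q^{q+1})$ or
$((q+1)^q)$.

Now apply Proposition~\ref{prop:harm}. Since $p=q^2$ and $q\ge2$, part (a) forces $\#\sigma=2$ with probability one.
So the probabilities $\pi_x$ of the events $x\in\sigma$ add up to $2$. A rectangle has only one horizontal strip of
size $q$, at the end of its last row. Part (b) therefore determines $p\,q\,\E(\eta_x)=q^2(q-(q+1)\pi_x)$. For the
three rectangles it equals $q^3$, $-q^2$ and $2q-q^2$, which gives
\[
\pi_x=0,\qquad\pi_x=1,\qquad\pi_x=1-\frac{2}{q(q+1)}.
\]
The last number is $2/3$ if $q=2$, and lies in $[5/6,1)$ if $q\ge3$. The only ways to reach the sum $2$ are those
listed in the theorem.

If $\lambda^x$ has one row, the multiplicity of $\lambda$ can be computed with $V_x=\C$, and this deletes the $x$th
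factor. So the multiplicity is one in case (a) by \eqref{eq:lascoux}. In case (b) it is $\dim K_{4,2}$ for $(\P^1)^3$,
which is one by Proposition~\ref{prop:nonvan}.
\end{proof}

\begin{remark}
For $\P^2\times\P^2\times\P^1$, the theorem gives $\dim K_{4,2}=1\cdot1\cdot7+10\cdot10\cdot1=107$. This agrees with
the machine computation displayed in \cite[\S1]{ORS}.
\end{remark}

We recall the series $f_p$ of \cite{Sn}. It is a power series in commuting variables $s_\lambda$. Each constituent
$\bigotimes_{x=1}^n\bS_{\lambda^x}(V_x)$ of the functor of $p$-syzygies on $n$ factors contributes
$s_{\lambda^1}\cdots s_{\lambda^n}/n!$ to it. We write $f_p^{(d)}$ for the contribution of the syzygies of degree $d$.

\begin{corollary}\label{cor:f4}
We have
\[
f_4=f_4^{(5)}+\Big(\tfrac12s_{(2,2,2)}^2+\tfrac16s_{(3,3)}^3\Big)\exp(s_{(6)}),
\]
where $f_4^{(5)}$ is the Euler characteristic $\chi^{(5)}$ computed in \cite[\S\S5.4--5.5]{Sn}. In particular, $f_4$
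is not a polynomial in the $\exp(\pm s_\lambda)$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:van}, only the degrees $5$ and $6$ occur, and Theorem~\ref{thmD} gives the second. If we set all
variables except $s=s_{(2,2,2)}$ equal to zero, then $f_4$ becomes $s^2/2$, which is not a Laurent polynomial in $e^s$.
\end{proof}

\section{Questions and problems}\label{s:ques}

\noindent{\bf(1)} Is there a formula for the summands in Theorem~\ref{thmA} when $p\ge2q^2-3q+2$? Bott's theorem
computes the cohomology of all the pieces \eqref{eq:pieces}. What is missing is the cancellation between them.

\vskip1ex\noindent{\bf(2)} Does the decomposition continue? One might hope that $K_{p,q}$ is controlled by sets of
$r$ factors as long as $p$ is less than a constant times $q^{r+1}$. Our induction would need an analogue of
Proposition~\ref{prop:row} which produces rows of length of order $q^r$.

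\vskip1ex\noindent{\bf(3)} In Theorem~\ref{thmC}(b), is $p_0$ equal to the smaller of $\psi_q(a_2)$ and
$\psi_q(\lceil q/2\rceil)$?

\vskip1ex\noindent{\bf(4)} For which $q<18$ does Theorem~\ref{thmB} hold? It fails for $q=4$ and $q=6$, by
Proposition~\ref{prop:nonvan} applied to $(\P^2)^3$ and $(\P^3)^3$.

\end{document}
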